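# Basins of Attraction of Spatio-Temporal Structures in Lattices of Pulse-Coupled Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine basins of attraction in a lattice of pulse-coupled oscillators with a decreasing phase response curve. Two-phase structures attract explicit sets whose width does not depend on the lattice size. In any dimension, every vortex-free configuration with separated neighbors converges to the plane wave fixed by its winding numbers. On the ring we classify almost all orbits for two families of responses, and prove that the chessboard has the largest basin at weak coupling. In higher dimensions we find exponentially many further attractors. For weak linear excitation, almost every orbit phase-locks on any connected regular graph.

## 1. Introduction

Populations of units that interact through brief pulses are a standard description of pacemaker cells and neurons [1]. Their long-time behavior is best understood when every unit acts on all the others. An increasing phase response curve (PRC) then leads to synchrony [2], and a decreasing one to phase-locked clusters [3]. The proofs rely on the fact that the firing order of the population cannot change.

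On a lattice this fact is lost, since neighbors receive different pulses and can overtake each other. Díaz-Guilera, Arenas, Corral and Pérez [4] showed that the chessboard and other two-phase structures are linearly stable for a decreasing PRC. Their simulations suggested that the chessboard has the largest basin, and they left the analysis of the basins open.

Later work has extended the local theory considerably. Goel and Ermentrout [5] studied waves on bidirectional rings and rotating waves in two dimensions. Memmesheimer and Timme [6] proved that all non-degenerate periodic patterns of inhibitory networks with a concave rise function are stable against small perturbations. With delays, such networks generically reach a periodic orbit [7], although this does not identify the orbit.

Less is known about basins. The unidirectional ring with a linear PRC was treated in [8], and Guardiola and Díaz-Guilera [9] estimated its basin volumes by a probabilistic argument. They expected the same behavior for bidirectional coupling and left higher dimensions open. Groisman [10] described the basins of a ring with continuous-time coupling in which the winding number is conserved. Convergence has also been proved on some locally connected networks for a scheduling protocol designed to preserve the firing order [11].

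Our purpose is to replace the linear analysis of [4] by a nonlinear and global one, for the same model and in any dimension. Section 2 rewrites the model in terms of firing times, and Section 3 finds the fixed points. Section 4 treats their basins: first the structures of [4] (Result 1), then all vortex-free configurations (Result 2), the ring (Results 3 and 4), and configurations with vortices (Result 5). Section 5 contains the conclusions.

## 2. The model

Consider $N$ oscillators on a connected graph in which every site has $z$ neighbors. The main example is the periodic lattice with sides $L_1,\dots,L_d\ge3$, for which $z=2d$. The phases start in $(0,1)$ and grow at unit rate. An oscillator fires on reaching 1, and the phase of each neighbor jumps to

$$h(\phi)=\phi+\Delta(\phi). \tag{1}$$

There are two cutoffs. A negative value is replaced by 0, and a value of at least 1 makes the neighbor fire at the same instant (absorption). Every oscillator that fires ends that instant with phase 0, which is the refractory time of [4]. Simultaneous pulses act in succession, so the response $\Delta_n$ of [4] is $h^n(\phi)-\phi$.

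We assume that $\Delta$ is $C^1$ on $[0,1]$, and we continue it linearly outside this interval. We also assume

$$-1<\Delta'<0,\qquad h^z(0)<1. \tag{2}$$

The first condition describes the decreasing PRCs of [4]. The second says that one pulse from each neighbor cannot take an oscillator from reset to threshold. The coupling may have either sign and need not be weak. Define

$$\varepsilon=\max_{[0,1]}|\Delta|,\qquad \delta=\max\{0,1-h^z(1)\},\qquad T_0=1-\max\{0,h^z(0)\}. \tag{3}$$

Then $\delta\le z\varepsilon$ and $T_0\ge1-z\varepsilon$. For excitatory coupling, $\delta=0$.

A *cycle* is the interval between consecutive firings of one oscillator. No cycle is shorter than $T_0$. Indeed, after a time $s$ and at most $z$ pulses, the phase is at most $s+1-T_0$. A cycle shorter than $T_0$ would therefore contain two pulses from one neighbor, that is, a still shorter cycle, so there can be no first such cycle.

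Suppose that an oscillator is reset at time $t$ and receives $p\le z$ pulses at times $s_1\le\dots\le s_p$. If we ignore the cutoffs, its phase after the $k$-th pulse is the current time minus $r_k$, where

$$r_0=t,\qquad r_k=r_{k-1}-\Delta(s_k-r_{k-1}).$$

It then fires at

$$F(t;s_1,\dots,s_p)=r_p+1. \tag{4}$$

We use this formula for arbitrary real arguments, always sorting the pulses first.

Choose $\mu>0$ with $\mu\le-\Delta'\le1-\mu$, and put $\rho=\mu^z$. The partial derivatives of $r-\Delta(s-r)$ are at least $\mu$ and add up to one. Raising one pulse time by $D$ raises the sorted times by nonnegative amounts with sum $D$. Hence $F$ commutes with a common shift of its arguments, and raising any one argument by $D$ raises $F$ by at least $\rho D$. This gives the following *averaging property*.

*If the arguments of $F$ change by amounts lying in an interval $I$, then $F$ changes by an amount in $I$. If one of the changes is at distance $D$ from an endpoint of $I$, the change of $F$ is at least $\rho D$ from that endpoint.*

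We next check that (4) is the true firing time whenever

$$s_1-t>\delta,\qquad F-s_p>\delta. \tag{5}$$

If the phase computed without cutoffs had reached 1 by time $s_p$, it would be at least $1-\delta$ just after the last pulse, contradicting (5). So it stays below 1, and in particular $\delta<s_1-t<1$. Since $\phi-h^k(\phi)$ is increasing in $\phi$, we have $\delta-h^k(\delta)\le1-h^k(1)\le\delta$ for $k\le z$. The phase after $k$ pulses therefore exceeds $h^k(\delta)\ge0$, and neither cutoff acts.

Finally, if $\Delta(1)=0$ or $\Delta(0)=0$, then $h$ maps $(0,1)$ into itself and the cutoffs never act. In the variables $r_i=t-\phi_i$, each firing is then a $C^1$ diffeomorphism of $\mathbb R^N$. A first simultaneous firing requires some finite composition of these maps to land on a hyperplane $r_i=r_j$. For these PRCs, almost every orbit is thus free of simultaneous firings.

## 3. Fixed points

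### 3.1 The return map

Call an orbit *alternating* from a given time on if, after that time, any two neighbors take turns and never fire together. Let $u_i^n$ be the $n$-th firing of site $i$ after that time. For neighbors $i,j$, put $m_{ij}=1$ if $u_j^1<u_i^1$ and $m_{ij}=0$ otherwise. We call $m$ the *firing order*. When the cutoffs do not act,

$$u_i^{n+1}=F\big(u_i^n;\ \{u_j^{\,n+m_{ij}}\}_{j\sim i}\big). \tag{6}$$

Visiting the sites in the order of their first firings, we can compute $u^{n+1}$ from $u^n$ for any real vector $u^n$. Thus (6) defines a continuous return map.

Let $u$ and $v$ be two solutions of (6) with the same $m$. Applying the averaging property site by site gives

$$\min(v^n-u^n)\le\min(v^{n+1}-u^{n+1})\le\max(v^{n+1}-u^{n+1})\le\max(v^n-u^n). \tag{7}$$

Suppose that at some site the difference exceeds the initial minimum by $D$. One round later it exceeds that minimum by at least $\rho D$ at this site, and by at least $\rho^2D$ at its neighbors. By connectedness, the spread of $v^n-u^n$ shrinks by a factor of at most $1-\rho^{2N}$ every $N$ rounds. So $v^n-u^n$ converges exponentially to a constant vector.

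Taking $v^n=u^{n+1}$, we obtain

$$u_i^n=\tau_i+nT+O(\lambda^n),\qquad\lambda<1. \tag{8}$$

The period $T$ and the differences $\tau_i-\tau_j$ depend only on $m$, and $\tau_i+nT$ is itself a solution. Below, convergence to a structure always means convergence of the firing times as in (8).

It remains to decide when a solution of (6) is a true orbit. Define the *gaps*

$$\gamma_{ij}^n=u_j^{\,n+m_{ij}}-u_i^n .$$

The two differences in (5) are gaps. By induction on the firing events, *a solution of (6) that starts from the true first firing times and has all gaps larger than $\delta$ is the true orbit.*

In particular, let a periodic solution have smallest gap $\gamma>\delta$. By (7), it attracts every orbit whose first firing times differ from its own by less than $(\gamma-\delta)/2$. This local statement, and the averaging argument behind it, are essentially those of [6]. The difficulty addressed in Section 4 is to control the firing order far from a periodic orbit.

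### 3.2 Two-phase structures

Color the sites black and white so that each has exactly $a\ge1$ neighbors of the opposite color. The chessboard has $a=z$. The domino and the remaining two-phase structures of [4] have $a<z$. The two colors fire alternately at intervals $\phi^*$, where

$$\phi^*+h^a(\phi^*)=1. \tag{9}$$

By (2), this equation has a unique solution, and it is positive. The structure exists when $\phi^*<1$. For the chessboard, this is equivalent to $\phi^*>\delta$.

### 3.3 Plane waves

On the periodic lattice, orient each bond from the site that fires first to the other one. We say that an elementary square carries a *vortex* unless exactly two of its bonds point clockwise. The firing order is vortex-free precisely when

$$m_{x,x+e}+m_{x+e,x+e+f}=m_{x,x+f}+m_{x+f,x+e+f} \tag{10}$$

for all sites $x$ and all unit vectors $e,f\in\{\pm e_1,\dots,\pm e_d\}$. For $f=\pm e$ this identity is automatic, so every firing order on a ring is vortex-free.

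Under (10) there is an integer function $\nu$ on $\mathbb Z^d$ with $\nu(x+e_\alpha)-\nu(x)=m_{x,x+e_\alpha}$. The *winding numbers*

$$k_\alpha=\nu(x+L_\alpha e_\alpha)-\nu(x)$$

do not depend on $x$. They lie between 1 and $L_\alpha-1$, because firing times cannot be monotone around a closed row. Put $q_\alpha=k_\alpha/L_\alpha$ and consider

$$u_x^n=T\,\big(n+q\cdot x-\nu(x)\big). \tag{11}$$

This expression is periodic in $x$, and its gaps in the directions $\pm e_\alpha$ are $Tq_\alpha$ and $T(1-q_\alpha)$. It therefore solves (6) exactly when

$$T=F\big(0;\ Tq_1,T(1-q_1),\dots,Tq_d,T(1-q_d)\big). \tag{12}$$

The right side minus $T$ is positive at $T=0$ and has slope at most $-\rho$. So (12) has a unique solution. It is positive, and hence at least $F(0;0,\dots,0)\ge T_0$.

Thus the limit (8) for any vortex-free order is the *plane wave* (11) with the same winding numbers. The chessboard is the wave with all $q_\alpha=1/2$.

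### 3.4 Structures with vortices

Let $d\ge2$, and let all sides equal a multiple $L$ of 4. For any $\chi:\mathbb Z_L\to\{0,1\}$, let site $x$ fire at the times $T\big(n+p(x)/4\big)$, where

$$p(x)=x_1-x_2+x_3+\dots+x_d+2\chi(x_1+x_2)\pmod 4 .$$

The values at $x+e_1$ and $x+e_2$ are $p(x)+1$ and $p(x)-1$ in some order. The same holds for $x-e_1$ and $x-e_2$, and for $x\pm e_\alpha$ with $\alpha\ge3$. Every site therefore receives $d$ pulses a quarter period after firing, and $d$ pulses three quarters of a period after firing.

We obtain a periodic solution, with $T$ given by (12) for all $q_\alpha=1/4$. By Section 3.1, it is an attracting orbit if $T/4>\delta$. This holds for every excitatory PRC satisfying (2), and for any PRC with $5z\varepsilon<1$.

Only $\chi$ and $1-\chi$ give the same orbit. The square at $x$ spanned by $e_1,e_2$ carries a vortex exactly when $\chi(x_1+x_2+2)\ne\chi(x_1+x_2)$. Hence there are at least $2^{L-1}-2$ attractors with vortices, compared with $(L-1)^d$ plane waves.

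## 4. Basins of attraction

### 4.1 Two-phase structures

We begin with finite perturbations of the structures of Section 3.2. Take

$$\phi_i\in[1-w,1)\ \text{ on white sites},\qquad \phi_i\in[\phi^*-w,\phi^*]\ \text{ on black sites}, \tag{13}$$

where

$$0<w<\phi^*-\delta,\qquad\text{and also }w\le\Delta(1)\text{ if }a<z. \tag{14}$$

The last condition requires excitatory coupling, as does the analysis of the domino in [4].

Call a connected set of sites of one color, maximal under inclusion, a *cluster*. Define the time windows $W_n=[n\phi^*,n\phi^*+w]$. We claim that each white cluster fires as a whole once in every even window, and each black cluster once in every odd window.

Without further pulses, the white sites reach threshold in $W_0$. The black sites behave as if they had been reset in $W_{-1}$. Now suppose that a site is reset in $W_{n-1}$ and receives its $a$ pulses in $W_n$. By (9) and the averaging property, the time (4) lies in $W_{n+1}$, and (14) guarantees (5).

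When the first site of a cluster reaches threshold, all its other sites thus have phase at least $1-w$. If $a<z$, then $h(1-w)\ge1-w+\Delta(1)\ge1$, so the whole cluster is absorbed. If $a=z$, the clusters are single sites. This proves the claim by induction.

The next firing time of a cluster is the minimum of (4) over its sites. Let $\xi_C$ be the offset of the latest firing of cluster $C$ within its window. Once every cluster has fired, let $\xi_-$ and $\xi_+$ be the extreme offsets. By the averaging property, all later offsets remain in $[\xi_-,\xi_+]$.

If $\xi_C\le\xi_+-D$, then the next offset of $C$ is at most $\xi_+-\rho D$. The same bound holds for each adjacent cluster, since one of its sites receives a pulse from $C$. Starting from a cluster with offset $\xi_-$, we find that after $2N$ windows all offsets are at most $\xi_+-\rho^{2N}(\xi_+-\xi_-)$. The offsets therefore converge exponentially to a common value.

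**Result 1.** *On any connected regular graph, every initial condition satisfying (13) and (14) converges exponentially to the two-phase structure. The admissible width $w$ is independent of $N$. For the chessboard it can be taken positive whenever the structure exists.*

### 4.2 Vortex-free configurations

We now drop any assumption of closeness to a periodic orbit. The idea is to compare an orbit with its own lattice translates, a device familiar from the Frenkel–Kontorova model [12].

Let $u^1$ be the first firing times on the periodic lattice, with no two neighbors equal. Suppose that their order is vortex-free, and let $u^n$ solve (6). Fix a unit vector $e$ and define

$$v_x^n=u_{x+e}^{\,n+m_{x,x+e}} .$$

Equation (6) at the site $x+e$ reads

$$v_x^{n+1}=F\Big(v_x^n;\ \big\{u_{x+e+f}^{\,n+m_{x,x+e}+m_{x+e,x+e+f}}\big\}_f\Big).$$

By (10), the pulse labeled $f$ is exactly $v_{x+f}^{\,n+m_{x,x+f}}$. So $v$ solves (6) with the same firing order as $u$.

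Since $v_x^n-u_x^n=\gamma^n_{x,x+e}$, inequality (7) becomes a maximum principle for the gaps:

$$\min_x\gamma^{n+1}_{x,x+e}\ \ge\ \min_x\gamma^{n}_{x,x+e}. \tag{15}$$

If all gaps of the first round exceed $\delta$, then all later gaps do too. By Section 3.1, the solution is then the true orbit, and by Section 3.3 it converges to a plane wave.

This condition can be guaranteed directly from the initial phases. Suppose that

$$4z\varepsilon<|\phi_i-\phi_j|<1-4z\varepsilon\qquad\text{on every bond}. \tag{16}$$

A first firing that follows at most $z$ pulses satisfies

$$|u_i^1-(1-\phi_i)|\le z\varepsilon. \tag{17}$$

Suppose there is a first time $t$ at which some site $i$ fires for the second time while a neighbor $j$ has not fired before $t$. Then (17) applies to $i$, so $t\ge2-\phi_i-2z\varepsilon$. Site $j$ has received at most $z$ pulses, so $t\le1-\phi_j+z\varepsilon$. Together these give $\phi_i-\phi_j\ge1-3z\varepsilon$, which (16) excludes.

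Hence (17) holds at all sites. It follows that $m_{ij}=1$ exactly when $\phi_j>\phi_i$, and that

$$2z\varepsilon<|u_i^1-u_j^1|<1-2z\varepsilon .$$

Now compute $u^2$ from (6) site by site. Inductively, all pulses to a site $j$ come after $u_j^1$, so $u_j^2\ge u_j^1+T_0$. Every gap of the first round therefore exceeds $z\varepsilon\ge\delta$.

**Result 2.** *In any dimension and for any PRC satisfying (2), suppose that the first firing order is vortex-free and that the gaps $\gamma^1_{ij}$ computed from (6) exceed $\delta$. Then no overtaking or absorption ever occurs, and the orbit converges exponentially to the plane wave with the same winding numbers. In particular, this holds for all initial phases that satisfy (16) and whose ordering is vortex-free.*

For example, on a lattice of any size with even sides, the basin of the chessboard contains every configuration with black phases in $(2z\varepsilon,\frac12-2z\varepsilon)$ and white phases in $(\frac12+2z\varepsilon,1-2z\varepsilon)$. At weak coupling, each color may be spread over almost half the circle. Section 3.4 shows that for $d\ge2$ convergence to a plane wave can fail without the vortex-free hypothesis.

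### 4.3 One-dimensional lattices

On a ring there are no vortices, so it is enough to show that an orbit becomes alternating. We do this for two families of PRCs, discarding the null set of orbits with simultaneous firings. We label four consecutive sites $l,i,j,k$.

*Excitatory coupling with $\Delta(1)=0$.* Suppose that $i$ fires at consecutive times $t<t'$ and that $j$ does not fire in between. Just after $t$, the phase of $j$ is at least $h(0)=\Delta(0)$. Hence $t'-t<1-\Delta(0)$.

One pulse advances a phase by at most $\Delta(0)$. So $i$ has received at least two pulses in $(t,t')$, and they must come from $l$. Thus $l$ completes a cycle strictly inside $(t,t')$, during which $i$ does not fire.

Repeating the argument around the ring, we find that $j$ fires inside $(t,t')$, a contradiction. The orbit is therefore alternating from the start.

*Inhibitory coupling with $\Delta(0)=0$ and $\Delta'\ge-1/5$.* Here $h(1)=1-\varepsilon$ with $\varepsilon\le1/5$, and $h(\phi)\ge4\phi/5$. Cycles last at least one unit of time. A site therefore receives at most two pulses per unit time, and so keeps firing. After receiving a pulse, it needs a time greater than $\varepsilon$ to fire.

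Consider cycles that begin after time 1 and after every site has fired. Suppose that a neighbor fires twice during such a cycle of $j$, which begins at $t_j$. Let $t'$ be the first time this happens, with $i$ firing at $t$ and $t'$.

Then $k$ fires at most once in $(t_j,t')$. Its pulse must fall in $(t,t')$, since $t'-t\ge1$ and $j$ does not fire. So the pulse at $t$ finds $j$ at phase $t-t_j>\varepsilon$.

If $l$ fired in $(t,t')$, its first pulse would find $i$ at a phase above $\varepsilon$, giving $t'-t>1+\varepsilon-h(\varepsilon)$. The phase of $j$ just before $t'$ would then exceed

$$h(\varepsilon)+(t'-t)-\varepsilon>1,$$

which is impossible. Hence $t'=t+1$, and neither $j$ nor $l$ fires in $(t,t+1)$. Each receives at most one pulse in that interval, so both have phase below $\varepsilon$ just after $t$.

Of these two sites, take the one whose last firing before $t$, at a time $t''$, is the earlier. It receives at most one pulse in $(t-1,t)$. Its phase just after $t$ is therefore at least

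$$(4/5)^2\min(1,t-t'').$$

If $t-t''\ge1$, this exceeds $\varepsilon$. Otherwise, $i$ received the pulses of both $j$ and $l$ in its preceding cycle, some time $y$ apart. Then

$$t-t''\ \ge\ y+1-h\big(\min\{1,1-\varepsilon+y\}\big)\ \ge\ \tfrac95\,\varepsilon,$$

and the phase is at least $\frac{144}{125}\varepsilon>\varepsilon$. Both cases are contradictory, so the orbit becomes alternating.

For both families the cutoffs never act, so (6) and (8) apply.

**Result 3.** *On a ring of any length $N\ge3$, let either $\Delta(1)=0$, or $\Delta(0)=0$ and $\Delta'\ge-1/5$. Then almost every orbit converges exponentially to one of the plane waves. In the first case, at any coupling strength and up to a null set, the basin $B_k$ of the wave with winding number $k$ consists exactly of the initial conditions for which $k$ sites fire for the first time after their right neighbor.*

The first case includes $\Delta=\varepsilon(1-\phi)$ for all $0<\varepsilon<1$. The second includes $\Delta=-\varepsilon\phi$ for $0<\varepsilon\le1/5$.

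We can also measure the basins, now for any PRC satisfying (2). Condition (16) fails on a set of volume at most $16N\varepsilon$. Outside this set, Result 2 shows that $k$ is the number of sites with $\phi_{x+1}>\phi_x$.

For uniform random phases, cut the ring at the largest phase. Then $k-1$ is the number of ascents of a uniform permutation of $N-1$ objects. The number of permutations with $k-1$ ascents is the Eulerian number $A(N-1,k)$. For even $N$, these numbers have a unique maximum at $k=N/2$ [13].

**Result 4.** *On the ring, for every PRC satisfying (2),*

$$\left|\operatorname{vol}(B_k)-\frac{A(N-1,k)}{(N-1)!}\right|\le16N\varepsilon, \tag{18}$$

*and the initial conditions outside all the $B_k$ have volume at most $16N\varepsilon$. For even $N$ and $\varepsilon$ sufficiently small, depending only on $N$, the chessboard has a strictly larger basin than any other attractor.*

The limiting weights in (18) are those proposed in [9] for the unidirectional ring with a linear PRC.

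### 4.4 Generalization to configurations with vortices

When vortices are present, the argument for (15) fails and overtaking is no longer excluded. We now show that it stops after a finite time for weak coupling of the form

$$\Delta=\varepsilon g,\qquad g'<0,\qquad g(0)=1,\qquad g(\phi)+g(1-\phi)=1. \tag{19}$$

The basic example is $g=1-\phi$. The graph is any connected regular graph, and all constants depend only on the graph and on $g$.

We will compare the dynamics with a gradient descent, as was done for a fully connected desynchronization protocol in [14]. Here the energy has kinks, and the main point is that crossing a kink dissipates a definite amount.

Since $\Delta(1)=0$, we may discard orbits with simultaneous firings. Every cycle lasts between $1-z\varepsilon$ and 1. Put $\eta=1/(20N)$ and take $\varepsilon\ll\eta$. Choose observation times $2\le c_0<c_1<\dots$, each farther than $\eta$ from every firing, with

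$$1/4\le c_{n+1}-c_n\le1/2 .$$

This is possible because an interval of length $1/2$ contains at most $N$ firings, and these exclude a length of at most $1/10$. In one *step* $(c_n,c_{n+1})$, each site fires at most once. In four consecutive steps, each site fires at least once.

At an observation time, let $t_i$ be the latest firing of site $i$ and $n_i$ its number of firings so far. Define

$$\theta_i=t_i/T_*-n_i,\qquad T_*=1-z\varepsilon/2 .$$

We have $|t_i-t_j|<1-2\eta<T_*$, so $\theta_j-\theta_i$ is never an integer. Write $\{\cdot\}$ for the fractional part.

Let $i$ fire in the next step, at time $t_i'$. Each neighbor $j$ contributes to this cycle in one of two ways.

- If $t_j>t_i$, its pulse at $t_j$ finds $i$ at phase $\{\theta_j-\theta_i\}+O(\varepsilon)$. A second pulse can only arrive at phase $1-O(\varepsilon)$, where its effect is $O(\varepsilon^2)$.
- If $t_j<t_i$, at most one pulse arrives, at phase $\{\theta_j-\theta_i\}+O(\varepsilon)$. It can be missing only if $t_i-t_j=O(\varepsilon)$, and then $g(\{\theta_j-\theta_i\})=O(\varepsilon)$.

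In all cases,

$$t_i'-t_i=1-\varepsilon\sum_{j\sim i}g(\{\theta_j-\theta_i\})+O(\varepsilon^2).$$

Let $U$ be the function of period one with $U(s)=\int_0^s(\frac12-g)$ on $[0,1]$. By (19) it is even and continuous. It has $U''>0$ between the integers, and its slope drops by 1 at each integer. Define the bounded energy

$$E(\theta)=\sum_{\text{bonds }ij}U(\theta_j-\theta_i),\qquad \partial_iE=\sum_{j\sim i}\Big(g(\{\theta_j-\theta_i\})-\tfrac12\Big).$$

If $P$ is the projection onto the sites that fire in the step, then

$$\theta'=\theta-\varepsilon P\nabla E(\theta)+O(\varepsilon^2),$$

and the other coordinates do not move. Because the kinks are concave, $U(s+y)\le U(s)+U'(s)y+Cy^2$ for all non-integer $s$ and all $y$. For small $\varepsilon$, it follows that

$$E(\theta')\le E(\theta)-\frac{\varepsilon}{2}\,|P\nabla E(\theta)|^2+C\varepsilon^3. \tag{20}$$

Call a step *crossing* if $\lfloor\theta_j-\theta_i\rfloor$ changes on some bond. Call it *strong* if $|P\nabla E|\ge1/4$. By (20), a strong step lowers $E$ by at least $\varepsilon/40$. We need two further facts.

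*(i) Every crossing step is strong, or is followed by a strong step within four steps.*

On a crossed bond, $\theta_j-\theta_i$ is within $O(\varepsilon)$ of an integer, so $|t_i-t_j|=O(\varepsilon)$. By the choice of the observation times, both ends of the bond then fire in that step.

Among the ends of the crossed bonds, choose $i$ with the largest increment $\theta_i'-\theta_i$. All crossed bonds at $i$ are crossed in the same direction, so $\partial_iE$ changes by at least $1-O(\varepsilon)$. Hence $|\partial_iE|\ge1/3$ either before or after the step.

In the first case, the step is strong. In the second case, no bond at $i$ can be crossed before the next step in which $i$ fires. Until then $\partial_iE$ changes only by $O(\varepsilon)$, so that step is strong.

*(ii) Along any run of non-crossing steps, however long, $E$ increases by at most $C\varepsilon^2$.*

During the run, $E$ agrees with the function obtained by continuing $U$ from $(0,1)$ to the real line with $U''$ between two positive constants. This function is invariant under common shifts, and its Hessian is bounded below by a positive multiple of the graph Laplacian. It therefore has a minimum $E_*$ and satisfies $|\nabla E|^2\ge\kappa(E-E_*)$, with a constant $\kappa>0$.

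In four consecutive steps every site fires, while $\nabla E$ changes by $O(\varepsilon)$. The four values of $|P\nabla E|^2$ thus add up to at least $\frac12|\nabla E|^2-C\varepsilon^2$. By (20), after these steps $E-E_*$ is at most

$$(1-\kappa\varepsilon/4)(E-E_*)+C\varepsilon^3 .$$

Iterating this bound, and using (20) for the at most three remaining steps, proves (ii).

Now consider the steps between two successive strong steps. By (i), only the last four can be crossing. By (ii) and (20), the energy rises by at most $C\varepsilon^2$ over all of them, whereas each strong step lowers it by $\varepsilon/40$. Since $E$ is bounded, for small $\varepsilon$ there are only finitely many strong steps. By (i), there are only finitely many crossing steps.

Finally,

$$\lfloor\theta_j-\theta_i\rfloor=n_i-n_j-\mathbf 1_{\{t_j<t_i\}} .$$

Suppose this number is unchanged in a step. If only one of $i,j$ fires, it must be the one that fired less recently. If both fire, they do so in the same order as before. So after the last crossing step the orbit is alternating, and (8) applies.

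**Result 5.** *For every connected regular graph and every $C^1$ function $g$ satisfying (19), there is $\varepsilon_0>0$ with the following property. For $0<\varepsilon<\varepsilon_0$, almost every orbit has only finitely many overtakings and converges exponentially to a phase-locked structure. All its oscillators fire once per common period, and it is determined by the final firing order. On a periodic lattice, it is a plane wave whenever that order is vortex-free.*

## 5. Conclusions

The linear stability found in [4] for a decreasing PRC is the local form of a comparison principle for firing times. This principle gives the two-phase structures explicit basins of size-independent width. Combined with translation invariance, it shows that a vortex-free lattice with separated neighbors keeps its firing order and reaches the plane wave fixed by its winding numbers. Both statements hold at finite coupling and in every dimension.

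On the ring we have classified almost all orbits for two families of PRCs. We have also proved, at weak coupling, that the chessboard has the largest basin. In higher dimensions the plane waves coexist with exponentially many vortex structures. For weak linear excitation, almost every orbit nevertheless ends in a phase-locked state.

Some questions remain open. We have not shown that the chessboard has the largest basin for $d\ge2$, since that requires following the annihilation of vortices. The coupling thresholds in Results 4 and 5 depend on the size of the system, and our proof of Result 5 uses the special form (19). Whether vortices can move forever for other decreasing PRCs is not settled here.
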